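\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\G}{\Gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Non-geometric $2$-walk-regular graphs with large valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\'amara, Van Dam, Koolen, and Park showed that only finitely many non-geometric $2$-walk-regular graphs have a given diameter $D\geq3$ and smallest eigenvalue at least $-\omega$. We prove that, whatever its diameter, such a graph has valency $O_\ep(\omega^{2+\ep})$ or at most $\omega^{O(1/\ep)}$ vertices, for every $0<\ep\leq1$. The twisted Grassmann graphs show that the exponent $2$ and the order $1/\ep$ are both best possible. It follows that the valency is bounded by a power of $\omega$ whose exponent tends to $2$ as $D$ grows. For distance-regular graphs, the optimal exponent is $2+\Theta(1/D)$.
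\end{abstract}

\maketitle

\section{Introduction}

Neumaier \cite{N79} proved that all but finitely many strongly regular graphs with given integral smallest eigenvalue are complete multipartite or come from partial geometries; see \cite{KLMP} for an improved bound. Koolen and Bang \cite{KB} obtained an analogue for distance-regular graphs. C\'amara, Van Dam, Koolen, and Park \cite[Thm.~7.8]{CDKP} extended this by showing that there are finitely many non-geometric $2$-walk-regular graphs with diameter $D\geq3$ and smallest eigenvalue at least $-\omega$. For integral $\omega$, their proof bounds the valency $k$ by $D^2(2\omega^6)^{2D+4}$. The dependence on $D$ can be removed using the bound on $c_2$ of Koolen, Gebremichel, Yang, and Yang \cite{KGYY}, but that bound rests on Ramsey theory. Sharper results are known for distance-regular graphs with classical parameters, see Lv and Koolen \cite{LK}.

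In this paper we show that a large diameter in fact helps. Our main result, Theorem \ref{thm:main}, says that a non-geometric $2$-walk-regular graph with $D\geq3$ and $k\geq C_\ep\omega^{2+\ep}$ has at most $\omega^{c/\ep}$ vertices, where $c$ is an absolute constant. This fails for $\ep=0$, and $c/\ep$ is optimal up to the value of $c$. We deduce that $k\leq C_D\omega^{2+c/\sqrt D}$ in general, and that $k\leq C_D\omega^{2+c/D}$ for distance-regular and for vertex-transitive graphs. The latter bound is again optimal up to the constants.

The difficulty lies between two known methods. If $a_1^2$ exceeds a constant times $c_2k$, then a theorem of Metsch \cite{M99} provides a clique geometry (see also Babai and Wilmes \cite{BW}). If $c_2>2$ and $16a_1^2\leq c_2^{\eta}k$ for a fixed $0\leq\eta<1$, then a recent theorem of Chen \cite[Thm.~1.4]{Chen} gives $D=O(\log k/\log c_2)$. Neither covers all of the range $a_1^2=c_2^{1-o(1)}k$, and this is where the twisted Grassmann graphs lie. We will show that in this range few edges lie in maximal cliques of intermediate size, and that this suffices to bound the number of vertices.

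After the preliminaries, we give two criteria for a graph to be geometric in Section \ref{sec:criteria}. Section \ref{sec:medium} deals with cliques of intermediate size. In Section \ref{sec:ladders} we count pairs of parallel walks to find a ball of bounded radius with a large eigenvalue. The main theorem and the examples are in Section \ref{sec:main}.

\section{Preliminaries}

A graph is \emph{$2$-walk-regular} if, for vertices at distance at most $2$, the number of walks of any given length between them depends only on their distance. Throughout, $\G$ is a finite connected $2$-walk-regular graph with $v$ vertices, valency $k$, diameter $D\geq3$, and adjacency matrix $A$. Its second largest eigenvalue is $\theta_1\geq0$, and its smallest eigenvalue is $-\omega\leq-\sqrt2$. The intersection numbers $a_1,b_1,c_2,a_2$ are well-defined, and we abbreviate $a=a_1$ and $\mu=c_2$.

We write $\G_i(x)$ for the set of vertices at distance $i$ from $x$, and $\G(x)=\G_1(x)$. The \emph{local graph} $\Delta(x)$ is the subgraph induced on $\G(x)$. For an edge $xy$, we let $\Lambda(x,y)=\G(x)\cap\G(y)$. An \emph{arc} is an ordered pair of adjacent vertices. Two distinct non-adjacent vertices have at most $\mu$ common neighbors. Hence a vertex outside a maximal clique has at most $\mu$ neighbors in it, and two distinct maximal cliques share at most $\mu$ vertices.

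\begin{proposition}[{\cite[Props.~5.1 and 7.1]{CDKP}}]\label{prop:source}
Every local graph of $\G$ has smallest eigenvalue at least $-1-b_1/(\theta_1+1)$. Let $E$ be the orthogonal projection onto the eigenspace of $-\omega$. A clique with characteristic vector $\chi$ has at most $1+k/\omega$ vertices, with equality if and only if $E\chi=0$.
\end{proposition}

The cliques attaining this bound are the \emph{Delsarte cliques}, and $\G$ is \emph{geometric} if its edges can be partitioned into Delsarte cliques. By walk-regularity, $E$ has constant diagonal. We need two further results from the literature.

\begin{proposition}[Metsch {\cite[Result 2.1]{M99}}]\label{prop:metsch}
Let $s\geq1$ be an integer with $a>(2s-1)(\mu-1)-1$ and $k<(s+1)(a+1)-s(s+1)(\mu-1)/2$. Call a maximal clique with at least $a+2-(s-1)(\mu-1)$ vertices a line. Then each edge is in exactly one line, and each vertex is in at most $s$ lines.
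\end{proposition}

\begin{theorem}[Jin, Milojevi\'c, Tomon, and Zhang {\cite[Thm.~1.2]{JMTZ}}]\label{thm:jmtz}
Let $0<\gamma<1/10$, and let $d$ be sufficiently large in terms of $\gamma$. Every graph with average degree $d$ and smallest eigenvalue at least $-d^\gamma$ has a clique with at least $d^{1-4\gamma}$ vertices.
\end{theorem}

The following facts are standard; the last two go back to Hoffman.

\begin{lemma}\label{lem:gram}
Let $G$ be a graph with smallest eigenvalue at least $-\lambda$, where $\lambda\geq1$.
\begin{enumerate}
\item[(i)] The neighbors of a vertex of degree $n\geq1$ induce a subgraph with average degree at least $n/\lambda-\lambda$.
\item[(ii)] If a vertex $z$ outside a clique of size $q$ has $t$ neighbors in it, then $\min\{t,q-t\}\leq2\lambda^2$.
\item[(iii)] If $G$ is $d$-regular on $n$ vertices, then a set $S$ of vertices contains at least $d|S|^2/n-\lambda|S|$ arcs.
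\end{enumerate}
\end{lemma}
\begin{proof}
Write $A(G)+\lambda I$ as the Gram matrix of vectors $\hat x$. For (i), apply the Cauchy--Schwarz inequality to $\hat x$ and $\sum_{y\sim x}\hat y$. For (ii), we may assume $0<t<q$. Let $u$ be the mean of the vectors of the neighbors of $z$ in the clique, minus the mean of the other vectors of the clique. Then $1=\langle\hat z,u\rangle^2\leq\lambda(\lambda-1)(\frac1t+\frac1{q-t})$. For (iii), use that $A(G)+\lambda I-\frac dnJ$ is positive semidefinite.
\end{proof}

If a vector $g$ is supported on a set $S$ of vertices of $\G$, then splitting off its component along the all-ones vector gives
\begin{equation}\label{eq:support}
g^\top Ag\leq(\theta_1+k|S|/v)\|g\|^2.
\end{equation}

\begin{lemma}\label{lem:params}
We have $k/\omega-\omega\leq a\leq2k/3$ and $b_1\geq k/3$. If $v\geq k^3$, then $a\leq\theta_1+1$ and $\mu b_1\leq(a+\omega)(\theta_1+1+\omega)$.
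\end{lemma}
\begin{proof}
The first inequality is Lemma \ref{lem:gram}(i). Let $xuwz$ be a shortest path of length $3$. As $\G(u)\cap\G(z)\subseteq\G_2(x)$, we have $\mu\leq b_1=k-a-1$. Both $x$ and $w$ have $a$ neighbors among the $k-2$ other neighbors of $u$, so $\mu\geq2a-k+3$. Thus $3a\leq2k-4$.

Let $v\geq k^3$. Applying \eqref{eq:support} to the characteristic vectors of $\G(x)$ and $\G_2(x)$ gives $a,a_2\leq\theta_1+1$. The Cauchy--Schwarz inequality for these two vectors and the form $A+\omega I$ gives $\mu b_1\leq(a+\omega)(a_2+\omega)$.
\end{proof}

\section{Two criteria for being geometric}\label{sec:criteria}

We first show that sufficiently long lines are Delsarte cliques. The first half of the proof follows \cite[Prop.~7.7]{CDKP}. The rank comparison in the second half was used for strongly regular graphs by Dbouk, Germany, Mouawad, and Najem \cite[App.~B]{DGMN}.

\begin{lemma}\label{lem:lines}
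Suppose that the edges of $\G$ are partitioned into cliques, called lines, such that each vertex is in at most $M$ lines and each line has more than $2M$ vertices. Then $\G$ is geometric.
\end{lemma}
\begin{proof}
Let $M_x$ be the number of lines through $x$. By Proposition \ref{prop:source}, $M_x\geq\omega$, with equality if and only if all these lines are Delsarte cliques. The vertex-line incidence matrix $N$ satisfies $NN^\top=(A+\omega I)+\Sigma$, where $\Sigma$ is diagonal with entries $M_x-\omega$. Both summands are positive semidefinite, and there are fewer than $v/2$ lines. So $-\omega$ has multiplicity more than $v/2$, and the diagonal entries of $E$ exceed $1/2$.

Suppose that $X=\{x:M_x>\omega\}$ is nonempty. The rank of $ENN^\top E=E\Sigma E$ equals that of the principal submatrix of $E$ on $X$. This submatrix has eigenvalues in $[0,1]$, so its rank is at least its trace, which exceeds $|X|/2$. On the other hand, the column of $EN$ belonging to a Delsarte clique is zero. All other lines are contained in $X$, so there are fewer than $|X|/2$ of them. This is a contradiction.
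\end{proof}

\begin{proposition}\label{prop:first}
If $a^2\geq20\mu k$, then $\G$ is geometric.
\end{proposition}
\begin{proof}
Let $s=\lfloor2k/a\rfloor$. Then $s\mu\leq a/10$, so Proposition \ref{prop:metsch} applies. The lines have at least $9a/10>2s$ vertices, and we can use Lemma \ref{lem:lines}.
\end{proof}

The second criterion makes no assumption on $\mu$.

\begin{proposition}\label{prop:second}
Let $0<\delta<1/10$, and let $k$ be sufficiently large in terms of $\delta$. If $\omega^2\leq k^{1-13\delta}$ and every local graph has smallest eigenvalue at least $-k^\delta$, then $\G$ is geometric.
\end{proposition}
\begin{proof}
Put $\lambda=k^\delta$ and $h=3\lambda^2$; asymptotic notation refers to $k\to\infty$. By Lemma \ref{lem:params}, $a\geq k/(2\omega)\geq\frac12k^{1/2+13\delta/2}$. Let $xy$ be an edge. By Lemma \ref{lem:gram}(i), applied in $\Delta(x)$, the subgraph on $\Lambda(x,y)$ has average degree $d\geq\frac14k^{1/2+11\delta/2}$. Its smallest eigenvalue is at least $-\lambda$ by interlacing. Let $\gamma=2\delta/(1+10\delta)<1/10$. Then $d^\gamma\geq\lambda$ and $\lambda\sqrt k=o(d^{1-4\gamma})$. By Theorem \ref{thm:jmtz}, $xy$ lies in a clique $Q$ whose size $q$ satisfies $hk=o(q^2)$. As $q\leq a+2$, also $h=o(q)$, $hk=o(qa)$, and $k=o(a^2)$.

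Let $t(z)=|\G(z)\cap Q|$ and $\overline Q=\{z:t(z)\geq q-h\}\supseteq Q$. If $z\notin\overline Q$, then $t(z)\leq h$, by Lemma \ref{lem:gram}(ii) in the local graph at a neighbor of $z$ in $Q$. We have
\[
\sum_zt(z)=qk,\qquad\sum_zt(z)(t(z)-1)=q(q-1)a.
\]
The vertices outside $\overline Q$ contribute at most $hqk=o(q^2a)$ to the second sum, so $|\overline Q|=(1+o(1))a$. Since $a\leq2k/3$, they contribute at least $qk/4$ to the first sum. So at least $qk/(4h)$ vertices have a neighbor in $Q$. These are all within distance $2$ of $x$, so $qk/(4h)\leq1+k+k^2/\mu\leq3k^2/\mu$. Hence $\mu\leq12hk/q=o(q)$. Any two vertices of $\overline Q$ have at least $q-2h>\mu$ common neighbors, so $\overline Q$ is a clique.

Call a maximal clique with at least $3a/4$ vertices a line. We have shown that every edge is in a line. Two lines on one edge would cover at least $3a/2-\mu>a+2$ vertices, which is impossible. Each vertex is therefore in at most $2k/a=o(a)$ lines, and Lemma \ref{lem:lines} applies.
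\end{proof}

Local graphs have smallest eigenvalue at least $-\omega$, so $\delta=1/15$ gives a first polynomial bound.

\begin{corollary}\label{cor:poly}
There is an absolute constant $C$ such that $k\leq C\omega^{15}$ whenever $\G$ is not geometric.
\end{corollary}

\section{Cliques of intermediate size}\label{sec:medium}

In this section and the next, we assume that $a>0$ and that
\[
m:=\min\{\mu,\ k/a,\ a/\mu,\ a/\omega\}
\]
is large. Let $r\geq4$ be an integer. A maximal clique $L$ is \emph{$r$-large} if $|L|\geq a/r$, and \emph{$r$-medium} if $a/r\leq|L|\leq a-a/r$. We begin with a form of the argument of Bose and Laskar \cite{BL}.

\begin{lemma}\label{lem:BL}
Suppose that $a\geq4r^3\mu$.
\begin{enumerate}
\item[(i)] Let $U\subseteq S$ be sets of vertices with $|S|\leq a$. If there are more than $2a^2/r$ arcs from $U$ to $S$, then $U$ contains a clique of size at least $a/(4r^2)$.
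\item[(ii)] Each edge is in fewer than $2r$ of the $r$-large cliques, and each vertex is in at most $4r^2k/a$ of them.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The set $U'$ of vertices of $U$ with at least $a/r$ neighbors in $S$ has more than $a/r$ elements. Let $I$ be a largest coclique in $U'$. Then $|I|<2r$, as $2r$ of its vertices would together have at least $2a-2r^2\mu>a$ neighbors in $S$. At most $2r^2\mu\leq a/(2r)$ vertices have two or more neighbors in $I$. By the choice of $I$, each $i\in I$ forms a clique with the vertices of $U'$ whose only neighbor in $I$ is $i$. These $|I|$ cliques cover more than $a/(2r)$ vertices.

(ii) The union of $2r$ such cliques on one edge would have at least $2a-2r^2\mu>a+2$ vertices. The second statement follows by counting the edges at a vertex.
\end{proof}

In the next two proofs, $X\lesssim Y$ means that $X\leq r^cY$ for some absolute constant $c$. These constants do not depend on $C_1$ and $C_2$, respectively, which are chosen afterwards.

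\begin{lemma}\label{lem:double}
There is an absolute constant $C_1$ with the following property. If $m\geq r^{C_1}$ and $\mu k/r\leq a^2\leq r\mu k$, then at most $vk/r$ arcs lie in two or more $r$-large cliques.
\end{lemma}
\begin{proof}
Suppose otherwise; all cliques below are $r$-large. Let $n=4r^2k/a$, so that $n\mu\lesssim a$. For a vertex $w$, let $B_w$ be the matrix indexed by the cliques through $w$, with zero diagonal and with entries $|L\cap L'|-1\leq\mu$ for $L\neq L'$. Its order is at most $n$. If $d_w$ edges at $w$ lie in two or more cliques, then the entries of $B_w$ sum to at least $d_w$, so $\tr B_w^4\geq(d_w/n)^4$. By convexity,
\[
\sum_w\tr B_w^4\geq v\Big(\frac k{rn}\Big)^4\gtrsim va^4.
\]
The left side counts the tuples $(w,L_1,\dots,L_4,x_1,\dots,x_4)$ with $w\in L_i\neq L_{i+1}$ and $x_i\in(L_i\cap L_{i+1})\setminus\{w\}$, where indices are modulo $4$. For any $h$, at most $4vn^4h\mu^3\lesssim va^4h/\mu$ tuples have $|L_i\cap L_{i+1}|<h+2$ and $h\geq1$ for some $i$, up to a factor $2$. So we can choose $h\gtrsim\mu$ such that $\gtrsim va^4$ tuples have $|L_i\cap L_{i+1}|\geq h+2$ for all $i$. We keep only these.

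Call $(x,z,L,L')$ \emph{special} if $L$ and $L'$ are distinct cliques through $x$, each containing at least $h$ common neighbors of $x$ and $z$. By Lemma \ref{lem:BL}(ii), for given $x$ and $z$ there are at most $2r|\G(x)\cap\G(z)|/h$ choices for each of the cliques. So the number of special quadruples is
\[
\lesssim\mu^{-2}\sum_{x,z}|\G(x)\cap\G(z)|^2\leq\mu^{-2}v(k^2+ka^2+k^2\mu)\lesssim vk^2/\mu.
\]
Say that $w$ is \emph{incident} with $(x,z,L,L')$ if $w\in(L\cap L')\setminus\{x\}$ and $w\sim z$.

For a tuple as above, $(x_1,x_3,L_1,L_2)$ is special, as $L_1\cap L_4$ and $L_2\cap L_3$ show, and it is incident with $w$. Given these data, there are at most $(2r)^2\mu^2$ choices for $L_3,L_4,x_2,x_4$. So there are $\gtrsim va^4/\mu^2\gtrsim vk^2$ incidences between vertices and special quadruples. By the Cauchy--Schwarz inequality, there are $\gtrsim vk^2\mu$ ways to choose a special quadruple and two vertices $w,w'$ incident with it.

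At most $(2r)^2vk^2$ of these have $w=w'$. If $w\neq w'$, then $ww'$ is an edge of both $L$ and $L'$. Given this edge and these cliques, there are at most $\mu$ choices for $x\in L\cap L'$ and $a$ choices for $z\in\Lambda(w,w')$. Therefore $vk^2\mu\lesssim vk^2+vk\mu a$, that is, $1\lesssim1/\mu+a/k\leq2/m$. This is a contradiction when $C_1$ is large.
\end{proof}

We now show that a medium clique has many edges that lie in a second large clique. This is where the smallest eigenvalue is used.

\begin{proposition}\label{prop:medium}
There is an absolute constant $C_2\geq4$ with the following property. If $m\geq r^{C_2}$ and $\mu k/r\leq a^2\leq r\mu k$, then at most $vk/r$ arcs lie in $r$-medium cliques.
\end{proposition}
\begin{proof}
Let $L$ be an $r$-medium clique of size $\ell$. For $z\notin L$, let $t(z)=|\G(z)\cap L|\leq\mu$, and let $Z=\{z\notin L:t(z)\geq\mu/(4r^3)\}$. For each $w\in L$,
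\[
\sum_{z\in\G(w)\setminus L}(t(z)-1)=(\ell-1)(a+2-\ell)\geq\frac{a^2}{2r^2}\geq\frac{\mu k}{2r^3},
\]
so $|Z\cap\G(w)|\geq k/(4r^3)$. As $a/\omega\geq m$, Lemma \ref{lem:gram}(iii) in $\Delta(w)$ shows that $Z\cap\G(w)$ contains $\gtrsim ak$ arcs. For an arc $e$ in $Z$, let $n_e$ be the number of common neighbors of its ends in $L$. Summing over $w$ gives $a^2k\lesssim\sum_en_e\leq a^2k$.

The number of walks of length $3$ with both ends in $L$ is at most $\ell ka+\ell^2(k+a^2+k\mu)\lesssim a^2\mu k$. Each arc in $Z$ is the middle of $\gtrsim\mu^2$ such walks, so $Z$ contains $\lesssim a^2k/\mu$ arcs. The Cauchy--Schwarz inequality gives $\sum_en_e^2\gtrsim a^2k\mu$. Since $\mu\geq m$, we obtain
\[
\sum_en_e(n_e-1)\gtrsim a^2k\mu\gtrsim a^4.
\]
The left side is at most the sum, over the arcs $(w,w')$ of $L$, of the number of arcs in $\Lambda(w,w')\setminus L$. This sum has at most $a^2$ terms, each at most $a^2$. So there is an integer $r'$ with $r\leq r'\lesssim1$, not depending on $L$, such that at least $a^2/r'$ terms exceed $2a^2/r'$.

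Let $r''=4r^2r'^2$. By Lemma \ref{lem:BL}(i), each of the corresponding arcs $(w,w')$ lies in an $r''$-large clique other than $L$. For large $C_2$, Lemma \ref{lem:double} applies with $r''$, so $\G$ has at most $vk/r''$ such arcs. Each of them is in fewer than $2r$ of the $r$-medium cliques. Hence the number $N$ of $r$-medium cliques satisfies $Na^2/r'\leq2rvk/r''$. These cliques contain at most $Na^2\leq vk/r$ arcs.
\end{proof}

Let $C_0=13C_2$. Until the end of Section \ref{sec:ladders}, we assume that $R$ is an integer with
\begin{equation}\label{eq:hyp}
R\geq20,\qquad m\geq R^{C_0},\qquad a^2\leq20\mu k.
\end{equation}
We fix $r=4R^{12}$, and `large' and `medium' refer to this $r$. If $a^2\leq\mu k/R^2$, we call all edges \emph{good}. Otherwise, an edge is good if it is in no medium clique. By Proposition \ref{prop:medium}, at most $vk/r$ arcs are not good.

For an edge $uw$, let $\Lambda^0(u,w)$ be the set of $w'\in\Lambda(u,w)$ such that the triangle $uww'$ is in no large clique. Lemma \ref{lem:BL}(i), with $R^6$ in place of $r$, gives
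\begin{equation}\label{eq:sparse}
\sum_{w'\in\Lambda^0(u,w)}|\G(w')\cap\Lambda(u,w)|\leq2a^2/R^6.
\end{equation}
The next lemma is an expansion property of the good edges.

\begin{lemma}\label{lem:expand}
Let $u$ be a vertex, and let $f\geq0$ be a function on $\G(u)$ with $f(w)=0$ unless $uw$ is good. Write $\sigma=\sum_wf(w)$. Then
\[
\sum_{z\in\G_2(u)}\Big(\sum_{w\in\G(u)\cap\G(z)}f(w)\Big)^2\leq\frac{\mu k}R\|f\|^2+R^3\mu\sigma^2.
\]
\end{lemma}
\begin{proof}
The left side is $\sum_{w,w'}n_{ww'}f(w)f(w')$, where $n_{ww'}$ is the number of common neighbors of $w$ and $w'$ in $\G_2(u)$. Equal and non-adjacent pairs contribute at most $k\|f\|^2+\mu\sigma^2$. Adjacent pairs contribute at most $a^2\|f\|^2$, which suffices if $a^2\leq\mu k/R^2$.

Assume that $a^2>\mu k/R^2$. If $uw$ is good and the triangle $uww'$ is in a large clique $L$, then $|L|>a-a/r$, so $n_{ww'}\leq a+2-|L|\leq2a/r$. Such pairs contribute at most $2a^2\|f\|^2/r$. The other adjacent pairs form a subgraph of $\Delta(u)$, with adjacency matrix $B$, say, and they contribute at most $af^\top Bf$.

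The matrix $B^2$ has diagonal entries at most $a$, and entries at most $\mu$ at pairs that are non-adjacent in $\G$. By \eqref{eq:sparse}, its entries at adjacent pairs have row sums at most $2a^2/R^6$. So $\|Bf\|^2\leq3a^2\|f\|^2/R^6+\mu\sigma^2$, and
\[
af^\top Bf\leq\frac{a^2}{2R^3}\|f\|^2+\frac{R^3}2\|Bf\|^2\leq\frac{2a^2}{R^3}\|f\|^2+\frac{R^3}2\mu\sigma^2.
\]
The result follows since $k+3a^2/R^3\leq\mu k/R$ by \eqref{eq:hyp}.
\end{proof}

\section{Ladders}\label{sec:ladders}

Fix an integer $j\geq2$. In addition to \eqref{eq:hyp}, we assume in this section that $k\leq R^{j-1}$ and that $R$ is sufficiently large in terms of $j$. Let $p(x,y)=(A^j)_{xy}$ and $N_i=a\mu^{i-1}$.

A \emph{ladder} of length $i$ is a pair of walks $xy_1\dots y_i$ and $xz_1\dots z_i$ such that each $y_tz_t$ is a good edge, and $z_{t+1}\in\G_2(y_t)$ for $t<i$. The first walk is its \emph{base}. Deleting $y_i$ and $z_i$ gives its \emph{truncation}. We need many ladders, spread evenly over their bases. We will build them from induced quadrangles if there are enough of these, and from triangles otherwise.

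\begin{lemma}\label{lem:ladders}
There are a constant $\kappa>0$ depending only on $j$, and sets $\cF_i$ of ladders of length $i$ $(1\leq i\leq j)$, such that
\begin{enumerate}
\item[(i)] the truncation of a member of $\cF_{i+1}$ is in $\cF_i$;
\item[(ii)] each walk is the base of at most $N_i$ members of $\cF_i$;
\item[(iii)] at least $\kappa vk^jN_j$ members of $\cF_j$ satisfy $p(x,z_j)\geq p(x,y_j)/R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta=1/(28j^3)$. Call an edge \emph{full} if it is in a clique with more than $a-a/r$ vertices, and \emph{thin} if it is in no large clique.

\smallskip
\emph{Case 1: $a^2\leq(1-\eta)\mu k$, or at least $\eta vk$ arcs are full.}
Call two arcs $(y,z)$ and $(y',z')$ \emph{opposite} if $yzz'y'$ is an induced quadrangle. This is a symmetric relation. Given $(y,z)$, there are $b_1(\mu-1)\geq(1-\eta/4)\mu k$ pairs $(y',z')$ with $z'\in\G(z)\cap\G_2(y)$ and $y'\in(\G(y)\cap\G(z'))\setminus\{z\}$. Such a pair is opposite to $(y,z)$ unless $y'\sim z$. In that case $y'\in\Lambda(y,z)$ and $z'\in\Lambda(z,y')$, so there are at most $a^2$ exceptions. If $yz$ is full, then there are at most $4a^2/r\leq80\mu k/r$ exceptions, because $y'$ or $z'$ lies outside the clique in question.

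Under either assumption there are thus at least $(\eta/2)vk\cdot\mu k$ ordered pairs of opposite arcs. An arc is opposite to at most $\mu k$ arcs, so at least $(\eta/4)vk\cdot\mu k$ of these pairs consist of good arcs. By the inequality of Blakley and Roy \cite{BR}, a graph with $n$ vertices and average degree $d$ has at least $nd^{j-1}$ walks of length $j-1$. Hence there are at least $vk(\eta\mu k/4)^{j-1}$ sequences of $j$ good arcs in which consecutive arcs are opposite.

Let $\cF_i$ consist of all ladders of length $i$ in which consecutive arcs $(y_t,z_t)$ are opposite. Then (i) holds. Choosing $x\in\Lambda(y_1,z_1)$ shows that $|\cF_j|\geq(\eta/4)^{j-1}vk^jN_j$. Given the base, there are at most $a$ choices for $z_1$. There are at most $\mu$ choices for each $z_{t+1}$, which is a common neighbor of the non-adjacent vertices $z_t$ and $y_{t+1}$. This gives (ii). Interchanging the two walks preserves $\cF_j$, so at least half of its members satisfy $p(x,z_j)\geq p(x,y_j)$. This gives (iii).

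\smallskip
\emph{Case 2: $a^2>(1-\eta)\mu k$, and fewer than $\eta vk$ arcs are full.}
By Proposition \ref{prop:medium}, all but at most $2\eta vk$ arcs are now thin. Thin edges are good. A \emph{strip} is a sequence $w_0,\dots,w_{2i}$ with $w_0\sim w_1$ and $w_{n+2}\in\Lambda(w_n,w_{n+1})$ for all $n$. It is \emph{proper} if, for all $n$, the edge $w_nw_{n+1}$ is thin and the vertices $w_n,w_{n+3}$ are distinct and non-adjacent. A proper strip gives a ladder with $x=w_0$, $y_t=w_{2t-1}$, and $z_t=w_{2t}$. Let $\cF_i$ be the set of these ladders. Again (i) holds.

Given the base, each $w_{2t}$ with $t<i$ is a common neighbor of $w_{2t-2}$ and $w_{2t+1}$, and $w_{2i}\in\Lambda(w_{2i-2},w_{2i-1})$. This gives (ii). Likewise, given the second walk, we have $w_1\in\Lambda(w_0,w_2)$, and each further $w_{2t+1}$ is a common neighbor of $w_{2t-1}$ and $w_{2t+2}$. So the bound in (ii) holds for the second walk too.

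Choose one of the $vka^{2j-1}$ strips $w_0,\dots,w_{2j}$ uniformly at random. Each arc $(w_n,w_{n+1})$ is uniformly distributed. Given $(w_{n+1},w_{n+2})$, the vertices $w_n$ and $w_{n+3}$ are independent and uniform in $\Lambda(w_{n+1},w_{n+2})$. If that edge is thin, then by \eqref{eq:sparse} they are equal or adjacent with probability at most $1/a+2/R^6\leq\eta$. So the strip is proper with probability at least $1-6j\eta$, and
\[
|\cF_j|\geq(1-6j\eta)vka^{2j-1}\geq(1-7j\eta)vk^jN_j.
\]

Now choose a member of $\cF_j$ uniformly at random. Each of its two walks takes any given value with probability at most $1/((1-7j\eta)vk^j)$. So each is within total variation distance $7j\eta$ of a uniformly random walk of length $j$. For the ends $x,y$ of any such walk, $0\leq\log_Rp(x,y)\leq j^2$. It follows that
\[
\xi=\log_Rp(x,y_j)-\log_Rp(x,z_j)
\]
has expectation at most $14j^3\eta=1/2$. As $\xi\geq-j^2$, the probability that $\xi\leq1$ is at least $1/(2j^2+2)$. This gives (iii).
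\end{proof}

Lemma \ref{lem:expand} forces the ends of the ladders over a given base to spread out.

\begin{proposition}\label{prop:ball}
There are a vertex $x$ and a nonzero vector $g$, supported on the ball of radius $j$ around $x$, such that $g^\top Ag\geq kR^{-4}\|g\|^2$.
\end{proposition}
\begin{proof}
Let $f_i(W,z)$ be the number of members of $\cF_i$ with base $W$ and $z_i=z$, and let $e_i=\sum_{W,z}f_i(W,z)^2$. Let $W$ be a walk of length $i<j$ that ends in $y$. Then $f_{i+1}(Wy',z')=0$ unless $z'\in\G_2(y)$ and $y'$ is one of the $\mu$ common neighbors of $y$ and $z'$. Moreover,
\[
f_{i+1}(Wy',z')\leq\sum_{z\in\G(y)\cap\G(z')}f_i(W,z).
\]
Apply Lemma \ref{lem:expand} to $f_i(W,\cdot)$, whose sum is at most $N_i$, and sum over the $vk^i$ walks $W$. We obtain
\[
e_{i+1}\leq\frac{\mu^2k}Re_i+R^3\mu^2vk^iN_i^2.
\]
So the numbers $\tilde e_i=e_i/(vk^{i-1}N_i^2)$ satisfy $\tilde e_{i+1}\leq\tilde e_i/R+R^3$. As $e_1\leq vka$, we have $\tilde e_1\leq k\leq R^{j-1}$. Hence $\tilde e_j\leq3R^3$.

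Let $\mathcal S$ be the set of pairs $(W,z)$ such that $W$ is a walk of length $j$, say from $x$ to $y$, and $z$ is a neighbor of $y$ with $p(x,z)\geq p(x,y)/R$. Lemma \ref{lem:ladders}(iii) and the Cauchy--Schwarz inequality give
\[
|\mathcal S|\geq\frac{(\kappa vk^jN_j)^2}{e_j}\geq\frac{\kappa^2vk^{j+1}}{3R^3}.
\]
Put $g_x(y)=\sqrt{p(x,y)}$. Then $\sum_x\|g_x\|^2=vk^j$. Summing over all walks $W$ of length $j$, with ends $x$ and $y$, we also have
\[
\sum_xg_x^\top Ag_x=\sum_W\sum_{z\sim y}\sqrt{\frac{p(x,z)}{p(x,y)}}\geq\frac{|\mathcal S|}{\sqrt R}.
\]
So some $g_x$ has Rayleigh quotient at least $\kappa^2k/(3R^{7/2})$, which is at least $k/R^4$ for large $R$.
\end{proof}

\section{Non-geometric graphs}\label{sec:main}

By Proposition \ref{prop:second}, a non-geometric graph of large valency has a small second eigenvalue. The ball of Proposition \ref{prop:ball} must then contain a sizeable part of the graph. This leads to our main result.

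\begin{theorem}\label{thm:main}
There is an absolute constant $c$, and for each $0<\ep\leq1$ a constant $C_\ep$, such that the following holds. Let $\G$ be a non-geometric $2$-walk-regular graph with $v$ vertices, diameter $D\geq3$, smallest eigenvalue at least $-\omega$, and valency $k\geq C_\ep\omega^{2+\ep}$. Then
\[
v\leq\omega^{c/\ep}\qquad\text{and}\qquad D\leq c/\ep^2.
\]
If $\G$ is distance-regular or vertex-transitive, then $D\leq c/\ep$.
\end{theorem}
\begin{proof}
We may assume that the smallest eigenvalue equals $-\omega$. By the choice of $C_\ep$, we may also assume that $k$ is large in terms of $\ep$. Let $\delta=\ep/39$, so that $\omega^2\leq k^{2/(2+\ep)}\leq k^{1-13\delta}$. By Proposition \ref{prop:second}, some local graph has an eigenvalue less than $-k^\delta$. Proposition \ref{prop:source} then gives
\[
\theta_1+1\leq2k^{1-\delta}.
\]
So all eigenvalues other than $k$ have absolute value at most $\Theta:=k^{1-\delta/2}$. Every entry of $A^n$ is thus at least $k^n/v-\Theta^n$, which gives Chung's bound \cite{Chung}
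\begin{equation}\label{eq:chung}
D\leq1+\frac2\delta\log_kv.
\end{equation}
By Corollary \ref{cor:poly}, and since $\omega\geq\sqrt2$, we have $k\leq\omega^{c'}$ for an absolute constant $c'$. If $v<k^3$, then all assertions follow. So assume that $v\geq k^3$.

We verify \eqref{eq:hyp}. By Lemma \ref{lem:params}, $a\geq k/(2\omega)$. Hence $a/\omega\geq k^{13\delta}/2$ and $a^2/k\geq k^{13\delta}/4$. By Proposition \ref{prop:first}, $a^2<20\mu k$, so $\mu\geq k^{13\delta}/80$. Lemma \ref{lem:params} also gives $a\leq2k^{1-\delta}$ and
\[
\mu\leq\frac3k\cdot2a\cdot3k^{1-\delta}=18ak^{-\delta}.
\]
Thus $m\geq k^{\delta/2}$. Let
\[
R=\lfloor k^{\delta/(2C_0)}\rfloor,\qquad j=\lceil4C_0/\delta\rceil+1.
\]
Then \eqref{eq:hyp} holds, $k\leq R^{j-1}$, and $R$ is large in terms of $j$. Note also that $\theta_1\leq\Theta<k/(2R^4)$.

Proposition \ref{prop:ball} and \eqref{eq:support} now show that some ball of radius $j$ has at least $v/(2R^4)$ vertices. Therefore $v\leq4R^4k^j\leq k^{j+1}$. Since $j=O(1/\ep)$, this gives the bound on $v$. By \eqref{eq:chung}, it also gives $D=O(1/\ep^2)$.

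If $\G$ is distance-regular or vertex-transitive, then all balls of radius $j$ have the same size $n\geq v/(2R^4)$. The number of arcs from one such ball to another is at least $kn^2/v-\Theta n>0$. Hence $D\leq2j+1$.
\end{proof}

For large $D$, we take $\ep$ to be a suitable constant times $1/\sqrt D$ or $1/D$. For bounded $D$, we use Corollary \ref{cor:poly}. This gives the following quantitative form of \cite[Thm.~7.8]{CDKP}.

\begin{corollary}\label{cor:main}
There is an absolute constant $c$, and for each $D\geq3$ a constant $C_D$, such that a non-geometric $2$-walk-regular graph with diameter $D$ and smallest eigenvalue at least $-\omega$ has valency
\[
k\leq C_D\,\omega^{2+c/\sqrt D}.
\]
If the graph is distance-regular or vertex-transitive, then $k\leq C_D\,\omega^{2+c/D}$.
\end{corollary}

To see that these results are sharp, consider the twisted Grassmann graphs of Van Dam and Koolen \cite{DK}. Let $D\geq3$, let $H$ be a hyperplane of $V=\mathbb F_q^{2D+1}$, and write $[i]=(q^i-1)/(q-1)$. The vertices are the $(D+1)$-spaces not contained in $H$ and the $(D-1)$-spaces contained in $H$. Two vertices of the same type are adjacent if they meet in a hyperplane of both. Two vertices of different types are adjacent if one contains the other. This graph is distance-regular with the parameters of the Grassmann graph $J_q(2D+1,D)$. So it has diameter $D$, and
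\[
\omega=[D]<q^D,\qquad k=q[D][D+1]>q^2\omega^2>\omega^{2+2/D},\qquad v\geq q^{D(D+1)}>\omega^{D+1}.
\]

The graph is not geometric. Indeed, consider a clique through an edge $X\subset Y$. It has at most $[D]$ vertices of dimension $D-1$, as these lie in $Y\cap H$. It has at most $[D+1]$ vertices of dimension $D+1$, as these give pairwise intersecting projective lines in $V/X$. A Delsarte clique, however, has $[D+2]>[D]+[D+1]$ vertices.

Fixing $q$ and letting $D$ grow shows that, however large $C$ is, the condition $k\geq C\omega^2$ gives neither a polynomial bound on $v$ nor an absolute bound on $D$. So Theorem \ref{thm:main} fails for $\ep=0$. Fixing $D=1/\ep$ and letting $q$ grow shows that the bounds $v\leq\omega^{c/\ep}$ and $D\leq c/\ep$ are optimal up to the value of $c$. The same holds for the exponent $2+c/D$ in Corollary \ref{cor:main}.

We close with what remains open. We have not optimized $c$, and the exponent $15$ in Corollary \ref{cor:poly} is crude. For general $2$-walk-regular graphs, our bound on the number of vertices has the right order, but for the diameter we obtain only $c/\ep^2$. The reason is that Proposition \ref{prop:ball} produces one large ball, and we do not know that all balls are large. It would be interesting to decide whether $D\leq c/\ep$ holds without a further assumption.

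\end{document}
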